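\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sh}{\operatorname{Sh}^{w}}
\newcommand{\mhom}{\mu\mathrm{hom}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ms}{SS}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
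\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Contact Fukaya categories of 1-jet spaces\\ with arbitrary stops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the partially wrapped contact Fukaya category of \(J^1M\) is Morita equivalent to the partially wrapped microlocal sheaf category for every manifold \(M\) and every closed stop. This was known for vertically bounded subanalytic isotropic stops, and only conditionally when \(\dim M=4,5\). Our functor is a quasi-equivalence if the stop is subanalytic isotropic or if \(\dim M\le3\). In each dimension at least \(4\), we give a stop for which it is not essentially surjective.
\end{abstract}

\tableofcontents

\section{Introduction}

Floer theory in cotangent bundles can be computed with sheaves. Nadler-Zaslow \cite{NZ} established this for infinitesimal Fukaya categories, and Ganatra-Pardon-Shende \cite{GPS3} for partially wrapped Fukaya categories with subanalytic isotropic stops. In contact topology, augmentations of Legendrian links in \(\R^3\) are sheaves \cite{NRSSZ}, and augmentations of Legendrian surfaces give rise to sheaves \cite{RS}.

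Liu \cite{Liu} recently attached to each closed subset \(\ff\subset J^1M\) a \emph{partially wrapped contact Fukaya category} \(\cV(J^1M,\ff)\). Its objects, the \emph{\(R\)-branes}, are compact Legendrians in \(J^1M\setminus\ff\) with a representation of the Chekanov-Eliashberg algebra. Its counterpart \(\Sh(J^1M,\ff)\) is a full subcategory of Kuo's wrapped sheaves \cite{Kuo}. The objects there, the \emph{\(S\)-branes}, are sheaves on \(M\times\R\) microsupported on compact Legendrians in \(J^1M\setminus\ff\). By \cite[Theorem 5.15]{Liu}, the two categories are Morita equivalent if \(\ff\) is subanalytic, isotropic and vertically bounded. When \(\dim M=4\) or \(5\), one must also assume that certain topological balls are smoothly standard \cite[Assumption 5.1]{Liu}. We remove all of these hypotheses.

\begin{thm*}
(Theorem \ref{main}) Let \(M\) be a manifold of positive dimension and let \(\ff\subset J^1M\) be any closed subset. Over any field, there is a cohomologically fully faithful functor
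\[\Phi:\cV(J^1M,\ff)\to\Sh(J^1M,\ff)\]
whose essential image contains \(F\oplus F[1]\) for every \(F\). In particular, \(\Phi\) is a Morita equivalence. It is a quasi-equivalence if \(\dim M\le3\), or if \(\ff\) is subanalytic isotropic.
\end{thm*}

So in the setting of \cite{Liu}, neither twisted complexes nor summands are needed. For general stops, summands are needed because \(R\)-branes are required to be relatively pin, while \(S\)-branes are not. The dimension bound is optimal:

\begin{thm*}
(Theorem \ref{sharp}) For every \(n\ge4\) there is a closed stop in \(J^1\R^n\) for which \(\Phi\), with complex coefficients, is not essentially surjective.
\end{thm*}

The argument of \cite{Liu} matches generators obtained by stratifying the stop, and a general closed set offers no such generators. We compare the two theories before wrapping and localize afterwards, a route suggested for Lagrangians in the introduction of \cite{Kuo}. The Floer complexes of an \(R\)-brane against 1-jet graphs form a sheaf. Cutting the action filtration into short windows reduces full faithfulness to a count of small triangles near one Reeb chord. The same count lets us solve the Maurer-Cartan equation window by window, and so realize every pure sheaf on a relatively pin Legendrian. Finally, we show that any \(S\)-brane is a summand of such a sheaf, by modifications made inside an arbitrarily small neighborhood of its Legendrian. For this reason the shape of the stop never matters.

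Several ideas come from earlier work. Viterbo \cite{Vit} built sheaves from Floer complexes against graphs, for embedded exact Lagrangians. The sheaves attached to short windows are a Floer-theoretic version of Guillermou's doubling \cite{Gui}. The description of sheaf morphisms by Reeb chords appears in \cite{Ike,Li,KL}. Our solution of the Maurer-Cartan equation adapts Fukaya's cyclic element argument \cite{Fuk}. Kuwagaki-Petr-Shende \cite{KPS} prove a related unwrapped comparison over the Novikov ring, by way of \cite{EL} and \cite{GPS3}. From \cite{Liu} we take the definitions and the foundational facts listed in Section \ref{prelim}; we do not use its equivalence theorem.

Section \ref{prelim} collects what we need about holomorphic polygons and sheaves. Section \ref{sheaves} constructs the sheaf of a Legendrian. Section \ref{unwrapped} compares the unwrapped theories, and Section \ref{wrapped} proves the two theorems above. Appendix \ref{noncompact} contains the changes needed when \(M\) is noncompact.

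\section{Preliminaries}\label{prelim}

In this section we fix notation and state the known results that we use.

Fix a field \(\kk\). Both categories split over the components of \(M\), so we take \(M\) connected, of dimension \(n\geq1\), and we choose a real analytic structure on it. Write \(\pi:J^1M\to M\) and \(\Pi:J^1M\to T^*M\) for the projections, \(z\) for the vertical coordinate, \(T_c\) for translation by \(c\) in \(z\), and \(j^1g\) for the 1-jet graph of \(g\). Put \(W=J^1M\setminus\ff\). A Legendrian \(\Lambda\) is \emph{relatively pin} if \(w_2(\Lambda)=\pi^*w_2(M)\).

\subsection{Floer complexes}

A \emph{pre-brane} is a compact Legendrian \(\Lambda\) with a Maslov potential, a relative pin structure, and a finite rank local system \(V\). A \emph{generator} from \(\Lambda_0\) to \(\Lambda_1\) is a pair \(q=(p,p')\in\Lambda_0\times\Lambda_1\) with \(p\neq p'\) and \(\Pi(p)=\Pi(p')\). Its \emph{action} is \(z(p')-z(p)\), and it carries the vector space \(\Hom(V_{0,p},V_{1,p'})\). For distinct Legendrians, the generators of positive action span \(LCC(\Lambda_0,\Lambda_1)\). Those from \(\Lambda\) to itself span a space \(\fg(\Lambda)\).

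The category \(\cV\) does not depend on the almost complex structure \cite[Theorem 3.19]{Liu}. We use one lifted from \(T^*M\), so that the disks being counted are holomorphic polygons in \(T^*M\) \cite{EES,DR}. Signs are those of \cite{Liu} and will play no role.

\begin{enumerate}
\item[(F1)] \emph{Genericity} (\cite{EES}, as used in \cite[Section 3.3]{Liu}). Call a countable family of disjoint Legendrians \emph{generic} if the following hold for each finite subfamily. The projections have only transverse double points, the corresponding chords have distinct lengths, \(\pi\) is an immersion at their endpoints, and the moduli spaces of polygons are regular. Any compact Legendrian can be added to a generic family after a \(C^1\)-small perturbation.

\item[(F2)] \emph{Operations} (\cite{EES}, \cite[Sections 2 and 3.1]{Liu}). Rigid polygons, weighted by parallel transport, define curved \(A_\infty\)-operations \(m_k\), \(k\ge0\), dual to the Chekanov-Eliashberg differential. The area of a polygon is the action of its output minus the actions of its inputs. A representation extending \(V\) is the same as an element \(b\in\fg^1(\Lambda)\) for which
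\[R(b):=\sum_{k\ge0}m_k(b,\dots,b)\]
vanishes. An \(R\)-brane is a pre-brane with such a \(b\). The operations between \(R\)-branes are obtained by inserting the elements \(b\) in all possible ways.

\item[(F3)] \emph{Monotonicity} \cite{Sik}. Suppose a ball in \(T^*M\) meets the projected Legendrians in at most one embedded sheet. Then a nonconstant polygon through its center has area at least some \(\hbar>0\). The constant is uniform over compact families of balls and sheets.

\item[(F4)] \emph{Continuation} \cite[Propositions 3.4, 3.5, Lemma 3.7]{Liu}. A positive isotopy of \(R\)-branes \(\Lambda^t\) has a continuation element in \(H^0LCC(\Lambda^0,\Lambda^1)\). It is invariant under deformation and multiplicative under concatenation. If the isotopy avoids \(Y\), multiplication by this element is a quasi-isomorphism \(LCC(Y,\Lambda^0)\to LCC(Y,\Lambda^1)\).

\item[(F5)] \emph{Thin triangles} \cite[Lemma A.3]{Liu}. Let \(j^1g\) and \(\Lambda\) be generic. Let \(h\) be a generic positive Morse function with one local minimum, scaled to be sufficiently small. The continuation element from \(j^1g\) to \(j^1(g+h)\) is this minimum, up to sign. For each generator \(y\) from \(j^1g\) to \(\Lambda\), exactly one rigid triangle has output \(y\) and has as inputs the minimum and the generator from \(j^1(g+h)\) to \(\Lambda\) next to \(y\).
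\end{enumerate}

We give every graph the trivial rank one local system and the same grading and pin structure. For \(g<g'\), the complex \(LCC(j^1g,j^1g')\) is graded by Morse index, so it lies in degrees \(\ge0\). The continuation element therefore has a unique representative \(c=c(g,g')\). By (F4), and for degree reasons,
\begin{equation}\label{units}
m_1(c)=0,\qquad m_2(c,c)=c,\qquad m_k(c,\dots,c)=0\quad(k\ge3).
\end{equation}
Adding a positive constant to \(g'\) changes neither the polygons nor \(c\).

Recall that \(\cV(J^1M,\ff)\) is the localization of a directed category \(\cO\) at continuation elements. To form \(\cO\), choose a representative of each isotopy class of graded relatively pin Legendrians in \(W\), choose a cofinal wrapping sequence \(\Lambda^{(i)}\) of it, and take all representations. The result does not depend on the choices, and
\begin{equation}\label{colimit}
H^*\cV(\Lambda_0,\Lambda_1)=\varinjlim_i H^*LCC(\Lambda_0,\Lambda_1^{(i)})
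\end{equation}
\cite[Lemma 3.12, Proposition 3.13]{Liu}.

\subsection{Microlocal sheaves}

All functors are derived. We identify \(J^1M\) with the part \(\{\zeta>0\}\) of \(S^*(M\times\R)\), where \(\zeta\) is dual to \(z\), and we write \(\ms(F)\) for the microsupport in \(S^*(M\times\R)\). Let \(\cS\) be the dg category of bounded complexes on \(M\times\R\) that vanish near \(z=+\infty\) and for which \(\ms(F)\) is a compact subset of \(J^1M\).

An \(S\)-brane on a compact Legendrian \(\Lambda\) is an \(F\in\cS\) with \(\ms(F)\subset\Lambda\) and perfect stalks. We impose the last condition away from the front, so that it is invariant under isotopy; it then amounts to perfectness of the microstalks. For analytic \(\Lambda\) it implies that all stalks are perfect, and any \(\Lambda\) becomes analytic after a small isotopy.

A \emph{test function} at \(p\in\Lambda\) is a smooth \(\phi:M\to\R\) such that \(p\in j^1\phi\) and \(p\) is a nondegenerate critical point of \((z-\phi)|_\Lambda\). The \emph{microstalk} \(m_\phi F\) is the stalk of \(\Gamma_{\{z\ge\phi\}}F\) at the front projection of \(p\). For \(\psi\le\psi'\), put
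\[F(\psi,\psi')=\fib\bigl(\Gamma(\{z<\psi'\};F)\to\Gamma(\{z<\psi\};F)\bigr).\]
If \(j^1\phi\cap\Lambda=\{p\}\), the microlocal Morse lemma gives \(m_\phi F=F(\phi-\eta,\phi+\eta)\) for small \(\eta>0\).

\begin{enumerate}
\item[(S1)] (\cite[Section 7.5]{KS}, \cite[Parts 1 and 10]{Gui}.) Up to shift, \(m_\phi F\) depends only on the component of \(\Lambda\) containing \(p\). It is nonzero exactly when that component lies in \(\ms(F)\), and then the component has vanishing Maslov class. We call \(F\) \emph{pure} if each microstalk lies in a single degree. Along a common component of their Legendrians, \(\mhom(F,F')\) is locally constant with stalk \(\Hom(m_\phi F,m_\phi F')\). If \(D\) has one-dimensional microstalks there, then
\[\mhom(F,F')\cong\mathcal{H}om\bigl(\mhom(D,F),\mhom(D,F')\bigr).\]

\item[(S2)] (\cite[Propositions 6.6.1 and 7.5.3]{KS}.) Suppose that near \(p\) the Legendrians of \(F\) and \(F'\) are two graphs through \(p\) with transverse Lagrangian projections. Then the total dimension of \(H^*\mhom(F,F')_p\) is the product of the total dimensions of the two microstalks.

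\item[(S3)] (\cite{GKS}, \cite[Section 3]{Kuo}.) Legendrian isotopies act on \(S\)-branes. A positive isotopy \(F^t\) gives a continuation map \(F^0\to F^1\), invariant under deformation. For vertical translation we denote it by \(\tau_c:F\to T_cF\). If \(\ms(F^t)\) avoids \(\ms(F')\) for \(t>0\), then \(\Hom(F',F^0)\cong\Hom(F',F^1)\). If it does so for \(t<1\), then \(\Hom(F^1,F')\cong\Hom(F^0,F')\).

\item[(S4)] (Sato-Sabloff triangle, \cite[Section 4.1]{KL}.) If \(\ms(T_tF')\) avoids \(\ms(F)\) for \(0<|t|\le\eta\), there is an exact triangle
\[\Hom(F,T_{-\eta}F')\to\Hom(F,F')\to\Gamma(J^1M;\mhom(F,F')).\]

\item[(S5)] (\cite[Section 4]{Kuo}, \cite[Section 4]{Liu}.) The functor from \(S\)-branes in \(W\) to \(\Sh(J^1M,\ff)\) preserves exact triangles and inverts continuation maps in \(W\). It makes \(S\)-branes that are isotopic in \(W\) isomorphic. Moreover \(H^*\Sh(F,F')=\varinjlim H^*\Hom(F,F'^{(i)})\) for any cofinal wrapping of \(F'\).
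\end{enumerate}

The references for (S3) and (S4) assume compactness of supports. Our sheaves are locally constant for \(z\ll0\). Restricting the source to \(\{z\ge-2A\}\) and the target to \(\{z\ge-A\}\), for \(A\gg0\), meets this hypothesis and does not change \(\Hom\). We use (S4) only for Legendrians that meet along common components or at one point as in (S2). These configurations are contact isotopic to analytic ones, as required in \cite{KL}.

We will often use the following consequence of (S5). If \(\tau_c\) vanishes on \(F\), and \(T_t\ms(F)\subset W\) for \(0\le t\le c\), then \(F=0\) in \(\Sh(J^1M,\ff)\).

\section{The sheaf of a Legendrian}\label{sheaves}

In this section we attach a sheaf to every \(R\)-brane, and to every pre-brane with a short action window. Here and in Section \ref{unwrapped} the proofs are written for closed \(M\). The results hold for all \(M\) by Appendix \ref{noncompact}.

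Fix a generic family \(\cL\). By (F1), there is a countable \(C^2\)-dense set \(P\) of smooth functions on \(M\) whose graphs, together with \(\cL\), form a generic family. Order \(P\) by strict pointwise inequality.

\subsection{Modules over the poset of functions}

A \emph{module} is an \(A_\infty\)-functor from \(P^{op}\) to complexes. The morphism complex between two modules is
\[\Hom_P(G,G')=\prod_{g_0<\dots<g_k}\Hom(G(g_k),G'(g_0))[-k].\]
Each \(F\in\cS\) gives a module \(NF(g)=\Gamma(\{z<g\};F)\). For a module \(G\) and a lower semicontinuous \(u:M\to(-\infty,\infty]\), put
\[\hG(u)=\operatorname*{holim}_{g\in P,\ g<u}G(g).\]
Since \(M\) is compact, \(\hG\) takes directed suprema to limits.

\begin{prop}\label{recognition}
The functor \(N\) is cohomologically fully faithful. Let \(L\) be a compact Legendrian, and let \(G\) be a module in a bounded range of degrees with the following properties.
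\begin{enumerate}
\item[(a)] \(G(g)\cong\hG(g)\) for \(g\in P\), and \(\hG(\infty)=0\).
\item[(b)] If \(\phi\le\phi'\) are smooth and all \(j^1((1-t)\phi+t\phi')\), \(t\in[0,1]\), avoid \(L\), then \(\hG(\phi')\cong\hG(\phi)\).
\item[(c)] If \(\alpha,\beta\ge0\) are smooth with disjoint supports, and the 1-jet graphs of \(\phi\), \(\phi+\alpha\), \(\phi+\beta\) avoid \(L\), then \(\hG\) takes the square \(\phi,\phi+\alpha,\phi+\beta,\phi+\alpha+\beta\) to a cartesian square.
\end{enumerate}
Then \(G\cong NF\) for some \(F\in\cS\) with \(\ms(F)\subset L\).
\end{prop}

\begin{proof}
Write \(\wedge\) and \(\vee\) for minimum and maximum. We first show that \(\hG\) takes every square \(u\wedge v,u,v,u\vee v\) to a cartesian square. Choose strictly increasing sequences of continuous functions \(u_i\to u\) and \(v_i\to v\). Approximate \(u_i\wedge v_i\), \((u_i-v_i)\vee0\) and \((v_i-u_i)\vee0\) by functions \(\phi_i,\alpha_i,\beta_i\) as in (c), so closely that the four corners still increase with \(i\) and have the same limits. A limit of cartesian squares is cartesian, which proves the claim.

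The sets \(\{z<u\}\), for lower semicontinuous \(u:M\to[-\infty,\infty]\), form a topology on \(M\times\R\). Pullback identifies bounded complexes of sheaves for this topology with ordinary ones microsupported in \(\{\zeta\ge0\}\), and it preserves sections over these sets \cite[Section 3.5, Proposition 5.2.3]{KS}. Choose a constant \(a\) with \(L\subset\{z>a\}\). The presheaf
\[\{z<u\}\longmapsto\fib\bigl(\hG(u\vee a)\to\hG(a)\bigr)\]
vanishes on the empty set, satisfies Mayer-Vietoris, and takes directed unions to limits. So it is a sheaf \(F'\). Let \(\varpi:M\times\R\to M\) be the projection, and put
\[F=\Cone(\varpi^*\varpi_*F'\to F').\]
Then \(\varpi_*F=0\), and
\[NF(g)=\Cone\bigl(\hG(\infty)\to\hG(g\vee a)\bigr)=\hG(g\vee a).\]
By (b) we have \(\hG(a)\cong\hG(g\wedge a)\), so Mayer-Vietoris gives \(\hG(g\vee a)\cong\hG(g)\). Thus \(NF\cong G\), naturally in \(G\).

Suppose instead that \(G=NE\) with \(E\in\cS\) and \(\ms(E)\subset\{z>a\}\). Then \(F'\) is the fiber of the natural map from \(E\) to the pullback of the local system that \(E\) restricts to below \(a\). Since \(\varpi_*E=0\), we get \(F\cong E\), naturally in \(E\). The two constructions are mutually inverse, so \(N\) is fully faithful.

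It remains to bound \(\ms(F)\). Consider a germ \(\phi\) at \(x\) with \(j^1\phi(x)\notin L\), and extend it to \(M\) so that \(j^1\phi\) avoids \(L\). Let \(\beta\geq0\) range over \(C^1\)-small bump functions with \(\beta(x)>0\). The sets \(\{\phi\le z<\phi+\beta\}\) form a neighborhood basis of \((x,\phi(x))\) in \(\{z\ge\phi\}\), and \(F(\phi,\phi+\beta)=0\) by (b). So the stalk of \(\Gamma_{\{z\ge\phi\}}F\) vanishes, and \(\ms(F)\cap\{\zeta>0\}\subset L\).

Above \(L\), the sheaf \(F\) is therefore constant on vertical lines. It vanishes there because \(\varpi_*F=0\). Since \(L\) is compact, \(\ms(F)\) is contained in the hypersurface \(\{\zeta=0\}\) near each point of that hypersurface. By involutivity \cite[Proposition 6.5.2, Theorem 6.5.4]{KS}, this part of \(\ms(F)\) is invariant under vertical translation. Hence it is empty.
\end{proof}

\subsection{Action windows}

Let \(\Lambda\) be a pre-brane on a member of \(\cL\). For smooth \(\phi\), let \(\Crit(\phi)\subset\Lambda\times\R\) be the set of critical points of \((z-\phi)|_\Lambda\), paired with their critical values. This compact set varies upper semicontinuously with \(\phi\) in the \(C^1\)-topology. For \(g\in P\), it lists the generators from \(j^1g\) to \(\Lambda\) with their actions. For \(S\subset\Lambda\times\R\), let \(G_S(g)\) be the span of the generators in \(S\).

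A \emph{window} is an interval \(I=[a,a')\) with \(0\le a<a'\le\infty\), neither of whose endpoints is the action of a generator from a graph in \(P\) to \(\Lambda\). This excludes countably many endpoints. It does not exclude \(0\), or the action of any generator between members of \(\cL\). The window is \emph{short} if it is bounded and shorter than every chord of \(\Lambda\). Put
\[G_I=G_{\Lambda\times I},\qquad L_I=T_{-a}\Lambda\cup T_{-a'}\Lambda,\]
where \(T_{-\infty}\Lambda=\emptyset\). By \eqref{units}, the maps
\[y\longmapsto\sum m(c,\dots,c,y,b,\dots,b)\]
make \(G_I\) a module in two cases:
\begin{itemize}
\item \((\Lambda,b)\) is an \(R\)-brane and \(I=[0,\infty)\);
\item \(\Lambda\) is any pre-brane and \(I\) is short.
\end{itemize}
In the second case neither \(b\) nor \(m_0\) can contribute, for reasons of action. We consider only these two cases.

\begin{lem}\label{constancy}
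Suppose the operations make \(G_S\) a module for all generic functions in a \(C^1\)-neighborhood of \(\phi\), and that \(\Crit(\phi)\) avoids \(\partial S\). Then \(G_S(g')\to G_S(g)\) is a quasi-isomorphism for all \(g<g'\) in a smaller neighborhood.
\end{lem}

\begin{proof}
Choose \(\eta>0\) so small that, for \(g\) near \(\phi\), the set \(\Crit(g)\) has distance more than \(2\eta\) from \(\partial S\) and \(g+\eta\) lies in the given neighborhood. Let \(g<g'\) be near \(\phi\) and within \(\eta/2\) of it. Take \(h,h'\) as in (F5), and put \(g_+=g+\eta+h\) and \(g'_+=g'+\eta+h'\). Then \(g<g'<g_+<g'_+\).

The generators of \(G_S(g_+)\) and \(G_S(g)\) correspond bijectively. Order them by action. For small \(h\), the map \(G_S(g_+)\to G_S(g)\) is triangular by (F2), and it has invertible diagonal entries by (F5). So it is an isomorphism, and so is \(G_S(g'_+)\to G_S(g')\). Hence all three maps in
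\[G_S(g'_+)\to G_S(g_+)\to G_S(g')\to G_S(g)\]
are quasi-isomorphisms.
\end{proof}

Subdividing, we see that \(\hG_S\) is constant along any increasing path of functions on which \(\Crit\) avoids \(\partial S\).

\begin{lem}\label{splitting}
Let \(\Omega\subset\Lambda\) be open. Suppose \(\partial\Omega\) contains no critical point of \(z-\phi\) and no endpoint of a chord of \(\Lambda\). Then for functions near \(\phi\) and all sufficiently short \(I\),
\[G_I=G_{\Omega\times I}\oplus G_{(\Lambda\setminus\overline\Omega)\times I}.\]
If \(\Omega\) is a ball around \(p\), the first summand is \(V_p\) tensored with the same summand for the trivial local system.
\end{lem}

\begin{proof}
The set \(\Pi(\partial\Omega)\) has positive distance from the other sheets of \(\Pi(\Lambda)\), and from the graphs of \(dg\) for \(g\) near \(\phi\). By (F3), a polygon whose arc on \(\Lambda\) meets \(\partial\Omega\) has area at least some \(\hbar\). A polygon counted in \(G_I\) has area less than the length of \(I\). If this length is below \(\hbar\), the arc stays inside \(\Omega\) or stays outside it. If \(\Omega\) is a ball, parallel transport along arcs inside it is trivial.
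\end{proof}

\begin{prop}\label{windowsheaf}
There is an \(S\)-brane \(\Phi_I(\Lambda)\) on \(L_I\) with \(N\Phi_I(\Lambda)\cong G_I\). Its microstalk at \(T_{-a}p\) is \(V_p\), placed in one degree determined by the Maslov potential and the test function. The same holds at \(T_{-a'}p\) if \(a'<\infty\).
\end{prop}

\begin{proof}
We apply Proposition \ref{recognition}. The degrees of generators are bounded in terms of \(n\) and the Maslov potential. Properties (a) and (b) follow from Lemma \ref{constancy}, and from the vanishing of \(G_I(g)\) for \(g\gg0\).

For (c), put \(\phi_{s,t}=\phi+s\alpha+t\beta\). Every point of \(j^1\phi_{s,t}\cap L_I\) lies over \(\{\alpha>0\}\) or over \(\{\beta>0\}\). Call \(s\) \emph{good} if \(j^1\phi_{s,0}\) avoids \(L_I\), and likewise for \(t\). A value of \(s\) that is not good is a critical value of \((z-\phi)/\alpha\) on the part of \(L_I\) over \(\{\alpha>0\}\). So good values are dense, by Sard's theorem. Cartesian squares can be pasted, so it suffices to treat small rectangles with good sides near a given \((s,t)\).

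Choose regular values \(a\pm\varepsilon\) of \(z-\phi_{s,t}\), with \(\varepsilon\) small. The critical points with values between them form two disjoint compact sets, one over \(\{\alpha>0\}\) and one over \(\{\beta>0\}\). Let \(\Omega\) be a small neighborhood of the first. After decreasing \(\varepsilon\), Lemma \ref{splitting} splits \(G_{[a,a+\varepsilon)}\) into two summands. By Lemma \ref{constancy}, the first is constant along the two sides of the rectangle on which \(s\) is fixed. The second is constant along the other two sides. So both give cartesian squares. The same argument applies at \(a'\), and the remaining middle window is constant near \(\phi_{s,t}\). Since \(G_I\) is an extension of these modules, (c) holds.

Finally, let \(\phi\) be a test function whose graph meets \(L_I\) only at \(T_{-a}p\). For small \(\varepsilon\), the module \(G_{[a+\varepsilon,a')}\) is constant near \(\phi\). For \(\eta\ll\varepsilon\), the quotient \(G_{[a,a+\varepsilon)}\) is \(V_p\) near \(\phi-\eta\) and zero near \(\phi+\eta\). This computes the microstalk. The computation at \(a'\) is the same.
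\end{proof}

For an \(R\)-brane we write \(\Phi(\Lambda)=\Phi_{[0,\infty)}(\Lambda)\). For a pre-brane \((\Lambda,V)\) and a short window \([0,\delta)\) we write \(D_V=\Phi_{[0,\delta)}(\Lambda)\). The proof shows that the quotient map \(\Phi(\Lambda)\to D_V\) is an isomorphism on microstalks along \(\Lambda\).

\begin{lem}\label{torsion}
There is a constant \(C\), depending only on the graded Legendrian \(\Lambda\), such that \(\tau_{C\delta}\) vanishes on \(\Phi_I(\Lambda)\) for every short \(I\) of length at most \(\delta\).
\end{lem}

\begin{proof}
Let \(B\subset M\) be a ball and let \(A\gg0\). Let \(u\) be \(\infty\) on \(B\) and \(-A\) elsewhere. It is an increasing limit of functions that are very steep wherever their values are comparable to the heights of \(L_I\). Such functions have no generators with action in \(I\). So \(\hG_I(u)=0=\hG_I(-A)\). Mayer-Vietoris now shows that \(\Phi_I\) vanishes for \(z\ll0\). Consequently the stalk of \(H^*\Phi_I\) at \((x,z)\) is the colimit of \(H^*G_I(g)\) over the \(g\) with \(g(x)>z\).

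If \(g'(x)>z\), choose \(g<g'-\delta\) with \(g(x)>z-2\delta\). The map \(G_I(g')\to G_I(g)\) raises action by more than \(\delta\), so it is zero. Hence \(\tau_{2\delta}\) is zero on cohomology sheaves. These lie in \(d\) consecutive degrees, with \(d\) independent of \(I\). A composite of \(d\) such maps is zero, by induction on truncations. Take \(C=2d\).
\end{proof}

\subsection{Monodromy}

\begin{lem}\label{monodromy}
There is an isomorphism of local systems \(\mhom(D_\kk,D_V)|_\Lambda\cong V\).
\end{lem}

\begin{proof}
Let \(p\in\Lambda\cap j^1\phi\) be an isolated critical point of \(z-\phi\), possibly degenerate. Choose a small ball \(\Omega\) around \(p\). Near \(\phi\), Lemma \ref{splitting} gives a quotient map \(G_{[0,\delta)}\to G_{\Omega\times[0,\varepsilon)}\).

Call \(\psi\le\psi'\) a \emph{lens} if both functions are \(C^1\)-close to \(\phi\) and they agree outside a small ball around \(\pi(p)\). For generic small \(\eta>0\), the graphs of the segment from \(\psi-\eta\) to \(\psi'-\eta\) meet \(L_{[0,\delta)}\) only in \(\Omega\). By Lemma \ref{constancy}, the kernel of the quotient map is constant along this segment. Letting \(\eta\to0\) and using Lemma \ref{splitting}, we obtain
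\begin{equation}\label{lens}
D_V(\psi,\psi')\cong V_p\otimes D_\kk(\psi,\psi').
\end{equation}
These isomorphisms come from maps of modules. So they commute with the restriction maps between lenses, and with the connecting maps of triples \(\psi\le\psi'\le\psi''\). They do not change when \(\Omega\) or \(\varepsilon\) shrinks.

An element of \(H^0\mhom(D_\kk,D_V)_p\) is a morphism in the derived category localized at \(p\) \cite[Theorem 6.1.2]{KS}. By the microlocal Morse lemma, it induces maps \(D_\kk(\psi,\psi')\to D_V(\psi,\psi')\) for all sufficiently small lenses. These maps have the same compatibilities.

If \(\phi\) is a test function at \(p\), then the lens \(\phi-\beta\le\phi+\beta\), for a small bump function \(\beta\), computes \(m_\phi\). So \eqref{lens} and (S1) give an isomorphism
\[\iota_\phi:V_p\to\mhom(D_\kk,D_V)_p.\]
The lenses of nearby test functions are related by zigzags of invertible restriction maps. Hence \(\iota_\phi\) is locally constant in the pair \((\phi,p)\).

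Suppose that \(\pi|_\Lambda\) is an immersion at \(p\). The test functions at \(p\) of a given Morse index form a connected set. To compare adjacent indices, take \(\phi\) such that \(z-\phi\) has a birth-death point at \(p\). Perturb it to have two critical points, and choose a triple \(\psi\le\psi'\le\psi''\) whose two lenses compute the two microstalks. The total lens gives zero, since the birth-death point can also be perturbed away. So the connecting map identifies the two microstalks, and the two isomorphisms \(\iota\) agree.

Thus \(\iota_\phi\) depends only on \(p\) wherever \(\pi|_\Lambda\) is an immersion. We may take this locus to be dense, as part of the genericity of \(\cL\). Test functions exist in continuous families near every point of \(\Lambda\), so \(\iota\) extends to an isomorphism of local systems.
\end{proof}

\section{The unwrapped comparison}\label{unwrapped}

In this section we compute morphisms into the sheaf of a short window. We deduce that \(\Phi\) preserves morphism complexes, and that it reaches every pure sheaf on a relatively pin Legendrian.

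\subsection{Morphisms and compositions}

\begin{lem}\label{windowhom}
Let \(F\) be an \(S\)-brane on a member \(\Lambda'\) of \(\cL\), or on a disjoint union \(\Lambda'\) of finitely many generic vertical translates of \(\Lambda\), one of which is \(\Lambda\). Let \(\Sigma\) be the finite set of \(\ell\) for which \(T_{-\ell}\Lambda\) meets \(\Lambda'\). There is a \(\delta>0\) with the following property. If \(I=[a,a')\) has length at most \(\delta\) and its interior avoids \(\Sigma\), then the natural map
\[\Hom(F,\Phi_I(\Lambda))\to\Gamma\bigl(T_{-a}\Lambda;\mhom(F,\Phi_I(\Lambda))\bigr)\]
is an isomorphism. In particular, the left side vanishes if \(a\notin\Sigma\).
\end{lem}

\begin{proof}
Take \(C\) from Lemma \ref{torsion}, and take \((2C+4)\delta\) smaller than the gaps in \(\Sigma\). Then at most one \(\ell\in\Sigma\) lies within \((C+1)\delta\) of \(I\). For \(|t|\le(C+1)\delta\), the Legendrian \(T_tL_I\) meets \(\Lambda'\) only at \(t=a-\ell\) and \(t=a'-\ell\).

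Suppose there is no such \(\ell\), or that \(\ell\ge a'\). Then neither time is positive. The map \(\Hom(F,\Phi_I)\to\Hom(F,T_{C\delta}\Phi_I)\) is an isomorphism by (S3), and it is zero. So \(\Hom(F,\Phi_I)=0\).

If \(\ell\le a\), then neither time is negative. The same argument, applied between the times \(-\eta-C\delta\) and \(-\eta\), gives \(\Hom(F,T_{-\eta}\Phi_I)=0\) for small \(\eta>0\). Now apply (S4).
\end{proof}

Let \(\Lambda_0,\Lambda_1\) be pre-branes on distinct members of \(\cL\), or let them be equal. Let \(q=(p,p')\) be a generator between them of action \(\ell>0\). Let \(\delta\) be small, and let \(I=[\ell,\ell+\delta')\) with \(\delta'\le\delta\). For \(x\in\Hom(V_{0,p},V_{1,p'})\), the maps \(y\mapsto m(c,\dots,c,y,x)\) define a morphism of modules, and hence a morphism
\[\rho(x):D_{V_0}\to\Phi_I(\Lambda_1)\]
of degree \(|q|\). It is closed because \(m_1(x)\), and all terms containing \(m_0\), have action beyond \(I\).

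\begin{lem}\label{triangle}
Let \(F\) be an \(S\)-brane on \(\Lambda_0\), and let \(e_0:F\to D_{V_0}\) be an isomorphism on microstalks along \(\Lambda_0\). Then \(x\mapsto\rho(x)e_0\) is an isomorphism
\[\Hom(V_{0,p},V_{1,p'})\to H^*\Hom(F,\Phi_I(\Lambda_1)).\]
\end{lem}

\begin{proof}
The Legendrians \(\Lambda_0\) and \(T_{-\ell}\Lambda_1\) meet only at \(p\). By Lemma \ref{windowhom} and (S2), the two spaces have the same dimension. So it suffices to show that \(\rho(x)\) acts on microstalks at \(p\) as a nonzero multiple of \(x\).

Choose functions \(f,f'\) on \(M\) whose 1-jet graphs agree with \(\Lambda_0\) near \(p\) and with \(\Lambda_1\) near \(p'\). Let \(h\ge0\) be a \(C^2\)-small Morse function whose only local minimum is a zero at \(\pi(p)\). Choose \(\phi\) equal to \(f-h\) near \(\pi(p)\), with \(j^1\phi\) meeting \(L_{[0,\delta)}(\Lambda_0)\cup L_I(\Lambda_1)\) only at \(p\). It is a test function for both Legendrians.

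Let \(g\in P\) be very close to \(\phi-\eta\). There is one generator \(y\) from \(j^1g\) to \(\Lambda_0\) near \(p\), and one generator \(y'\) from \(j^1g\) to \(\Lambda_1\) near \(p'\). By the last paragraph of the proof of Proposition \ref{windowsheaf}, these generators carry the two microstalks. So \(\rho(x)\) acts as \(\kappa x\), where \(\kappa\in\kk\) is the signed count of triangles with inputs \(y,q\) and output \(y'\).

The area of these triangles tends to zero as \(g\) tends to \(\phi\). The three sheets are pairwise transverse at \(\Pi(p)\), so (F3) confines the triangles to a fixed small ball around that point. Up to an overall sign, \(\kappa\) therefore depends only on the three sheets in this ball. The triangles are regular, so \(\kappa\) is also unchanged by small perturbations of the sheets.

We may thus compute \(\kappa\) with the graphs of \(\tilde g,\tilde f,f'\). Here \(\tilde f\) is a generic perturbation of \(f\), and \(\tilde g\) is a generic perturbation of a function that equals \(g\) near \(\pi(p)\) and is \(C^2\)-close to \(f-h-\eta\). The function \(\tilde f-\tilde g\) has only one local minimum, so \(c(\tilde g,\tilde f)\) is a multiple of \(y\). Apply Lemmas \ref{splitting} and \ref{constancy} to the pre-brane \(j^1f'\), near the function \(f\), with \(S\) a small product neighborhood of \((p',\ell)\). If \(h\) was chosen small enough, multiplication by \(c(\tilde g,\tilde f)\) is an isomorphism from \(G_S(\tilde f)=\kk q\) to \(G_S(\tilde g)=\kk y'\). Hence \(\kappa\ne0\).
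\end{proof}

\begin{thm}\label{faithful}
For \(R\)-branes on distinct members of \(\cL\), the Yoneda map
\[LCC(\Lambda_0,\Lambda_1)\to\Hom_P\bigl(G_{[0,\infty)}(\Lambda_0),G_{[0,\infty)}(\Lambda_1)\bigr)\cong\Hom(\Phi(\Lambda_0),\Phi(\Lambda_1))\]
is a quasi-isomorphism.
\end{thm}

\begin{proof}
Choose \(0=a_0<a_1<\cdots\to\infty\) with small mesh, containing the actions of all generators of \(LCC(\Lambda_0,\Lambda_1)\). Filter the source by action \(\ge a_j\). Filter the target by morphisms whose values have action \(\ge a_j\). Both filtrations are complete, and the map preserves them by (F2).

Put \(I_j=[a_j,a_{j+1})\). The \(j\)-th graded piece of the target is \(\Hom(\Phi(\Lambda_0),\Phi_{I_j}(\Lambda_1))\). If \(a_j\) is not the action of a generator, this piece is acyclic by Lemma \ref{windowhom}, and the piece of the source is zero. Otherwise the map on graded pieces is that of Lemma \ref{triangle}, with \(e_0\) the quotient map \(\Phi(\Lambda_0)\to D_{V_0}\).
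\end{proof}

\subsection{Representations from sheaves}

\begin{prop}\label{realization}
Every pure \(S\)-brane \(F\) on a relatively pin \(\Lambda\in\cL\) with vanishing Maslov class is isomorphic to the sheaf of an \(R\)-brane on \(\Lambda\).
\end{prop}

\begin{proof}
Fix a small \(\delta\). Choose the Maslov potential so that \(V=\mhom(D_\kk,F)|_\Lambda\) lies in degree zero. By (S1) and Lemma \ref{monodromy}, we have \(\mhom(F,D_V)|_\Lambda\cong\mathcal{H}om(V,V)\). Lemma \ref{windowhom} lifts the identity section to a morphism \(e_0:F\to D_V\), which is an isomorphism on microstalks along \(\Lambda\).

Let \(\fg=\fg(\Lambda)\), with coefficients in \(V\). Consider the graded vector space
\[\cM=\Hom_P(NF,G_{[0,\infty)}).\]
It carries the complete filtration by the action of the values. Any \(b\in\fg^1\) defines an operator \(d_b\) on \(\cM\), by the formula that gives the differential when \(R(b)=0\). For \(x\in\fg\), let \(\rho_b(x)\) have components
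\[y\longmapsto\sum m(c,\dots,c,y,b,\dots,b,x,b,\dots,b).\]
The \(A_\infty\)-relations and multilinearity give
\begin{align}
d_b^2e&=\pm\rho_b(R(b))e,\label{square}\\
d_{b+x}e&=d_be\pm\rho_b(x)e+(\text{terms containing \(x\) at least twice}).\label{vary}
\end{align}

Choose \(0=a_0<a_1=\delta<a_2<\cdots\to\infty\) with mesh at most \(\delta\), containing all chord lengths of \(\Lambda\). We construct \(b\in\fg^1\) and a lift \(e\in\cM^0\) of \(e_0\) such that \(R(b)\) and \(d_be\) have action \(\ge a_j\), by induction on \(j\). For \(j=1\), take \(b=0\) and any lift.

For the inductive step, let \(\fg_j\) and \(\cM_j\) be the graded pieces for \([a_j,a_{j+1})\). Give \(\fg_j\) the zero differential. By Lemmas \ref{windowhom} and \ref{triangle}, the map
\[\fg_j\to\cM_j,\qquad x\mapsto\rho(x)e_0,\]
is a quasi-isomorphism. Let \(r\in\fg_j^2\) and \(s\in\cM_j^1\) be the classes of \(R(b)\) and \(d_be\). Equation \eqref{square} gives \(ds=\pm\rho(r)e_0\). Injectivity on cohomology forces \(r=0\), so \(s\) is closed. Surjectivity then gives \(x\in\fg^1_j\) and \(v\in\cM_j^0\) with \(s\pm\rho(x)e_0+dv=0\), the sign being that of \eqref{vary}.

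Replace \(b\) by \(b+x\) and \(e\) by \(e+v\). Then \(d_be\) has action \(\ge a_{j+1}\), since every term not accounted for has action at least \(a_j+\delta\). The new terms of \(R(b)\) have \(x\) as an input, so their action is greater than \(a_j\). It is a chord length, and hence at least \(a_{j+1}\). This completes the induction.

The elements \(b\) stabilize, and the elements \(e\) converge. In the limit, \((\Lambda,V,b)\) is an \(R\)-brane, and \(e\) is a morphism \(F\to\Phi(\Lambda)\) lifting \(e_0\). The cone of \(e\) has zero microstalks, so it is locally constant. It vanishes near \(z=+\infty\), so it is zero.
\end{proof}

\begin{rem}
Proposition \ref{realization} is what one expects from combining \cite{EL} with \cite{GPS3}. It conflicts with \cite[Corollary 1.8]{GL}, quoted in \cite[Remark 3.18]{Liu}, according to which a link conormal in \(J^1S^2\) may carry more rank one sheaves than augmentations. That corollary is deduced from the non-surjectivity of a particular map, constructed in \cite{Gao} from the cord algebra. We have not compared that map with \(\Phi\), and our proofs use neither paper.
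\end{rem}

\section{The partially wrapped categories}\label{wrapped}

In this section we localize, determine the essential image of the resulting functor, and prove the theorems of the introduction. The stop \(\ff\) is an arbitrary closed set.

\subsection{Continuation maps}

Call a positive isotopy \(\Lambda^t\), \(t\in[0,1]\), \emph{small} if it has two properties.
\begin{itemize}
\item \(\Lambda^t\) avoids \(\Lambda^1\) for \(t<1\).
\item For each component of \(\Lambda^1\) there are \(\phi\) and \(\eta\) such that \(j^1(\phi\pm\eta)\) avoid every \(\Lambda^t\), and the graphs \(j^1(\phi+s)\), \(|s|\le\eta\), cross \(\Lambda^1\) exactly once, nondegenerately and on that component.
\end{itemize}
Every positive isotopy is a concatenation of small ones. Indeed, at each time one can take test functions meeting the Legendrian once, and the second property then persists for nearby times.

Choose the wrapping sequences in \(\cO\) to have small steps, and let their Legendrians form a generic family \(\cL\). The Yoneda functor \(\Lambda\mapsto G_{[0,\infty)}(\Lambda)\) is an \(A_\infty\)-functor from \(\cO\) to modules. By Propositions \ref{recognition} and \ref{windowsheaf}, it lifts through \(N\) to an \(A_\infty\)-functor \(\Phi:\cO\to\cS\), with values in \(S\)-branes in \(W\).

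\begin{prop}\label{embedding}
The functor \(\Phi\) induces a cohomologically fully faithful functor \(\cV(J^1M,\ff)\to\Sh(J^1M,\ff)\).
\end{prop}

\begin{proof}
Let \(\Lambda^t\) be a step of a wrapping sequence, with continuation element \(c\). Let \(F^t\) be the corresponding isotopy of the sheaf \(F^0=\Phi(\Lambda^0)\). By (S3), \(\Phi(c)\) factors as the continuation map \(F^0\to F^1\) followed by some \(\theta:F^1\to\Phi(\Lambda^1)\).

Suppose \(g\in P\) and \(j^1g\) avoids the isotopy. The functor \(\Gamma(\{z<g\};-)\) inverts \(\Phi(c)\) by (F4), and it inverts the continuation map by (S3). So it kills \(\Cone(\theta)\). Take \(g\) close to the functions \(\phi\pm\eta\) in the definition of smallness. We find that every microstalk of \(\Cone(\theta)\) vanishes, so \(\theta\) is an isomorphism.

Thus \(\Phi\) takes each wrapping sequence in \(\cO\) to a sequence isomorphic to a cofinal wrapping sequence of sheaves. By (S5), it descends to the localization. Full faithfulness follows from \eqref{colimit}, (S5) and Theorem \ref{faithful}.
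\end{proof}

\subsection{Generators}

\begin{prop}\label{image}
The essential image of \(\Phi\) consists of the objects isomorphic to \(S\)-branes on relatively pin Legendrians in \(W\). It is closed under shifts and cones.
\end{prop}

\begin{proof}
Let \(F\) be an \(S\)-brane on a relatively pin \(\Lambda\subset W\). Discard the components outside \(\ms(F)\), so that the Maslov class vanishes. After an isotopy in \(W\), we have \(\Lambda\in\cL\).

Put \(E=\mhom(D_\kk,F)|_\Lambda\), and let \(V=H^dE\) be its top nonzero cohomology sheaf. By (S1) and Lemmas \ref{monodromy} and \ref{windowhom}, the map \(E\to V[-d]\) lifts to a morphism \(F\to D_V[-d]\) for small generic \(\delta\). Its fiber \(F_1\) is an \(S\)-brane on \(\Lambda\sqcup T_{-\delta}\Lambda\). It is pure along \(T_{-\delta}\Lambda\), and along \(\Lambda\) it corresponds to the truncation of \(E\) below degree \(d\). By Lemma \ref{torsion}, \(D_V=0\) in \(\Sh(J^1M,\ff)\) once \(\delta\) is small. So \(F_1\cong F\) there.

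Repeat this along \(\Lambda\), with smaller and smaller \(\delta\). After finitely many steps we reach a pure \(S\)-brane on a disjoint union of translates of \(\Lambda\). Isotope it in \(W\) to a member of \(\cL\), and apply Proposition \ref{realization}. This proves the first assertion.

By (S5), any morphism between two such objects is represented by a map of sheaves on disjoint relatively pin Legendrians. Its cone is an \(S\)-brane on their union. Closure under shifts is clear.
\end{proof}

To treat the other Legendrians, we break them into pieces that each lie over a ball.

\begin{lem}\label{family}
Let \(\Lambda\) be a closed manifold. There are a torus \(\TT\) and a nonempty \(C^1\)-open set of functions \(Q:\Lambda\times\TT\to\R\) such that each component of the fiberwise critical set \(\{\partial_\theta Q=0\}\) projects into a ball in \(\Lambda\).
\end{lem}

\begin{proof}
Choose a smooth \(\beta(u,\theta)\ge0\) on \(\R\times S^1\), periodic in \(u\), that is not identically zero on any circle \(\{u\}\times S^1\). Require it to be supported in the interiors of a locally finite family of disjoint closed disks of bounded diameter. Two staggered rows of disks suffice. Choose a smooth \(\sigma(u,\theta)\) for which \(\partial_\theta\sigma\) is \(\beta\) minus its mean over \(\theta\). Then \(\partial_\theta\sigma<0\) outside the open disks.

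Embed \(\Lambda\) by \((u_1,\dots,u_m):\Lambda\to\R^m\). Put \(\TT=(S^1)^m\) and
\[Q(p,\theta)=\sum_{i=1}^m\sigma(Au_i(p),\theta_i).\]
At a fiberwise critical point of \(Q\), or of any \(C^1\)-close function, each \((Au_i(p),\theta_i)\) lies in one of the disks. So on a component of the critical set, each \(u_i\) varies by \(O(1/A)\). Take \(A\) large.
\end{proof}

\begin{prop}\label{summand}
For every \(S\)-brane \(F\) in \(W\), there is a torus \(\TT\) such that \(F\otimes H^*(\TT)\) lies in the essential image of \(\Phi\).
\end{prop}

\begin{proof}
Let \(\Lambda\) be the Legendrian of \(F\). Identify a neighborhood of it in \(W\) with a neighborhood of the zero section in \(J^1\Lambda\), preserving contact forms. Then \(\Lambda\times\TT\subset J^1M\times T^*\TT=J^1(M\times\TT)\) becomes the zero section of \(J^1(\Lambda\times\TT)\).

Take a generic \(Q\) as in Lemma \ref{family}. Scale it and add a constant, so that it is \(C^1\)-small and \(0<Q<\varepsilon\) with \(\varepsilon\) small. As a generating family, it defines an embedded Legendrian \(\Lambda_Q\subset W\) close to \(\Lambda\). The manifold \(\Lambda_Q\) is cut out of \(\Lambda\times\TT\) by \(m\) equations, and each component projects into a ball in \(\Lambda\). So each component is stably parallelizable, and its map to \(M\) is null-homotopic. Hence \(\Lambda_Q\) is relatively pin.

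Isotope \(F\boxtimes\kk_\TT\) along \(j^1(tQ)\), \(t\in[0,1]\), and push the result forward along \(\TT\). This gives a sheaf \(F'\) with \(\ms(F')\subset\Lambda_Q\) \cite[Proposition 5.4.4]{KS}. Its stalks away from the front are perfect. Indeed, a small further isotopy does not change them and makes the sheaf on \(M\times\TT\times\R\) constructible. By Proposition \ref{image}, \(F'\) lies in the essential image.

The linear isotopies between the functions \(0<Q<\varepsilon<Q+\varepsilon\) are positive. Pushing forward their continuation maps gives
\[F\otimes H^*(\TT)\to F'\to T_\varepsilon F\otimes H^*(\TT)\to T_\varepsilon F'.\]
By deformation invariance, both composites of two consecutive maps are \(\tau_\varepsilon\). They are invertible in \(\Sh(J^1M,\ff)\), so all three maps are.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
For every closed \(\ff\subset J^1M\), the functor \(\Phi:\cV(J^1M,\ff)\to\Sh(J^1M,\ff)\) is cohomologically fully faithful, and its essential image contains \(F\oplus F[1]\) for every \(F\). In particular, it is a Morita equivalence. If \(n\le3\), or if \(\ff\) is subanalytic isotropic, it is a quasi-equivalence.
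\end{thm}

\begin{proof}
Full faithfulness is Proposition \ref{embedding}. By Proposition \ref{summand}, the image contains \(F\oplus F''\) for some \(F''\). The cone of the endomorphism \(0\oplus\mathrm{id}\) of this object is \(F\oplus F[1]\). It lies in the image by Proposition \ref{image}.

Suppose \(n\le3\), and let \(\Lambda=\ms(F)\). Its Maslov class vanishes, so \(w_1(\Lambda)=\pi^*w_1(M)\). In dimensions at most \(3\), Wu's formula gives \(w_2=w_1^2\). So \(\Lambda\) is relatively pin, and Proposition \ref{image} applies.

Suppose \(\ff\) is subanalytic isotropic. Choose a generic \(\phi\), so that \(j^1\phi\) avoids \(\ff\). Fiberwise scaling towards \(j^1\phi\) is a contact isotopy. It carries \(F\) to an \(S\)-brane \(F_1\) whose Legendrian is as close to \(j^1\phi\) as we wish, and in particular lies in \(\{|z-\phi|<\eta\}\). Consider the exact triangle
\[(F_1)_{\{z<\phi-\eta\}}\to F_1\to(F_1)_{\{z\ge\phi-\eta\}}.\]
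The third term is supported in \(\{|z-\phi|\le\eta\}\), so \(\tau_{3\eta}\) vanishes on it. It is therefore zero in \(\Sh(J^1M,\ff)\) for small \(\eta\). The first term is an \(S\)-brane on a graph if \(M\) is closed, and it is zero otherwise. So \(F_1\) lies in the image.

After a generic perturbation, the isotopy from \(F\) to \(F_1\) meets \(\ff\) finitely often, crossing it transversely at smooth Legendrian points. By the wrapping exact triangle for sheaves (\cite[Section 4]{Kuo}, \cite[Theorem 4.4]{Liu}), the objects before and after a crossing fit in an exact triangle whose third term is an \(S\)-brane on a small linking sphere. Such a sphere is relatively pin. So \(F\) lies in the image, by Proposition \ref{image}.
\end{proof}

\subsection{Summands are necessary}

\begin{thm}\label{sharp}
Let \(\kk=\C\) and \(n\ge4\). There is a closed \(\ff\subset J^1\R^n\) for which \(\Phi\) is not essentially surjective.
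\end{thm}

\begin{proof}
Let \(\lambda\) be the tautological line bundle on \(\R P^2\), and put \(w=w_1(\lambda)\). Let \(\Lambda\) be the sphere bundle of \(\lambda^{\oplus3}\oplus\R^{n-4}\). It has dimension \(n\) and fundamental group \(\Z/2\), and it admits a section. Its stable tangent bundle is pulled back from \(\lambda^{\oplus6}\). Hence
\[w_1(\Lambda)=0,\qquad w_2(\Lambda)=w^2\neq0,\]
and \(T\Lambda\otimes\C\) is trivial. By the \(h\)-principle for Legendrian immersions and general position, \(\Lambda\) embeds as a Legendrian in \(J^1\R^n\). Its Maslov class vanishes, since \(H^1(\Lambda;\Z)=0\).

Since \(H^2(\R P^2;\C^\times)=0\), the image of \(w_2(\Lambda)\) in \(H^2(\Lambda;\C^\times)\) vanishes. This image and the Maslov class are the only obstructions to a microlocal sheaf of rank one on \(\Lambda\) \cite[Section 11]{Gui12}. Doubling such a microlocal sheaf (\cite[Part 11]{Gui}, \cite[Section 4]{KL}) gives, for small \(\delta\), an \(S\)-brane \(F\) on \(\Lambda\sqcup T_\delta\Lambda\) with one-dimensional microstalks.

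Choose a test function \(\phi\) whose graph meets this Legendrian at a single point, lying on \(\Lambda\). For small \(\eta\), the \((n+1)\)-manifold \(Y=\bigcup_{|t|\le\eta}j^1(\phi+t)\) meets \(\Lambda\) once, transversely, and misses \(T_\delta\Lambda\). Choose disjoint tubular neighborhoods \(W_0\) of \(\Lambda\) and \(W_1\) of \(T_\delta\Lambda\), such that \(\overline W_0\) misses \(\partial Y\) and \(\overline W_1\) misses \(Y\). Let \(\ff\) be the complement of \(W_0\cup W_1\).

By (S3), the functor \(E\mapsto E(\phi-\eta,\phi+\eta)\) inverts continuation maps in \(W\). The parity of its Euler characteristic is therefore an invariant of isomorphism classes in \(\Sh(J^1\R^n,\ff)\). This parity is odd for \(F\).

Now let \(E\) be the sheaf of an \(R\)-brane, perturbed so that its Legendrian is transverse to \(Y\). By the microlocal Morse lemma, the parity for \(E\) is the sum, over the components \(\Lambda'\), of the microlocal rank times the mod \(2\) intersection number \(\Lambda'\cdot Y\). This number is zero if \(\Lambda'\subset W_1\). If \(\Lambda'\subset W_0\), it is the mod \(2\) degree of the projection \(\Lambda'\to\Lambda\).

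A component of an \(R\)-brane in \(J^1\R^n\) has \(w_1=w_2=0\). By Wu's formula, \(Sq^2\) vanishes on \(H^{n-2}(\Lambda';\Z/2)\). If the degree were odd, \(Sq^2\) would also vanish on \(H^{n-2}(\Lambda;\Z/2)\). This is impossible, since \(w_1(\Lambda)=0\) and \(w_2(\Lambda)\ne0\). So the parity is even for \(E\), and \(F\) is not in the essential image.
\end{proof}

\appendix

\section{Noncompact base}\label{noncompact}

Let \(M\) be connected and noncompact. Objects of \(\cS\) then have compact support, but the auxiliary graphs are noncompact. In this appendix we choose them so that all polygons stay in compact sets, and we list the resulting changes to the proofs.

Exhaust \(M\) by compact connected domains \(M_i\) with disjoint, locally finite collars \(C_i=\partial M_i\times(-1,1)\). Let the collar coordinate \(s\) increase outwards. Take the almost complex structure to be a product on each \(T^*C_i=T^*\partial M_i\times T^*(-1,1)\), standard on the second factor. Choose a smooth \(\nu:M\to[1,3]\) equal to \(2+s\) on each collar. Let \(\overline M=M\cup\{\infty\}\) be the one-point compactification.

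We use only functions \(g=\nu\bar g\), where \(\bar g\) is smooth on \(M\), continuous on \(\overline M\), and equal to \(\bar g(\infty)\) on all but finitely many collars. We write \(g<g'\) if \(\bar g<\bar g'\) on all of \(\overline M\). Any finite chain of such functions satisfies the hypothesis of the next lemma for large \(i\).

\begin{lem}\label{barrier}
Let \(g_0<\dots<g_k\) be affine functions of \(s\) on \(C_i\), with strictly increasing slopes. Consider a polygon on their graphs, followed by any compact Legendrians lying over \(M_i\setminus C_i\). If its output lies over \(M_i\), then the whole polygon lies over \(M_i\setminus C_i\).
\end{lem}

\begin{proof}
Project the part of the polygon over \(C_i\) to the strip \(T^*(-1,1)\). This is a proper holomorphic map with bounded image. Its boundary lies on the parallel lines given by the slopes, and its degree is zero beyond the outermost lines. Across the \(j\)-th line, the degree changes by the signed number of times that the arc on \(dg_j\) crosses the collar. The output corner, and all corners on compact Legendrians, lie inside \(M_i\).

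It follows that the degree between the lines of \(g_j\) and \(g_{j+1}\) is \(0\) if their common corner lies inside \(M_i\), and \(-1\) if it lies outside. The sign is opposite to that for a strip with input inside and output outside, such as the strip of an upward gradient line of \(g_{j+1}-g_j\). Degrees are nonnegative, so they all vanish. By the open mapping theorem, the polygon does not enter the collar.
\end{proof}

Every coefficient of an operation is therefore a finite count over some \(M_i\). It can be computed in the closed double of \(M_i\cup\overline{C_i}\), after extending the functions in the same order. This gives (F1)--(F5) for our graphs.

Between two graphs we allow infinite sums of generators. For large \(i\), the quotient complex spanned by the generators over \(M_i\) computes \(H^*(M_i)\), compatibly with restriction and products. This is the comparison with Morse theory \cite{FO}. It applies because Lemma \ref{barrier} persists when the functions are rescaled and the almost complex structure is deformed through product structures. The quotient complexes lie in degrees \(\ge0\), so their units have unique representatives. These are compatible as \(i\) grows, and they define elements \(c(g,g')\) satisfying \eqref{units}.

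The proofs in the body of the paper now apply with the following changes.
\begin{enumerate}
\item A function \(g\) is \emph{near} \(\phi\) if \(\bar g\) is uniformly close to \(\bar\phi\) on \(\overline M\), and \(g\) is \(C^1\)- or \(C^2\)-close to \(\phi\) on a compact neighborhood of the projections of the Legendrians concerned. The set \(P\) is chosen dense in this sense. Its members can be made generic by perturbations away from almost all collars, since graphs of different slopes have no generators there.

\item Adding a constant \(\eta>0\) means adding an allowed function that equals \(\eta\) on a sufficiently large compact set and lies between \(\eta\) and \(3\eta\) everywhere. In Lemma \ref{constancy}, this compact set contains some \(M_i\cup C_i\) with \(g\) affine on \(C_i\). We take \(h\) affine on \(C_i\) with positive slope, and with one local minimum in \(M_i\), so that (F5) applies in the double. The function \(h\) in Lemma \ref{triangle} is chosen in the same way.

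\item In Proposition \ref{recognition}, we use semicontinuous functions on the compact space \(\overline M\), and the vertical coordinate \(z/\nu\). The proof produces a sheaf \(F'\) on \(\overline M\times\R\). By (b), it vanishes over the complement of \(\pi(L)\). So it is the extension by zero of a sheaf on \(M\times\R\), to which the rest of the proof applies.
\end{enumerate}

\end{document}
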